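\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cR}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\shoot}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Singular solutions and direct methods]{Singular solutions in optimal control:\\ sharp conditions for the convergence\\ of direct methods}
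\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider optimal control problems in which some or all of the controls enter affinely, and we ask which Runge--Kutta discretizations compute a singular control correctly. For a collocation method of order $r$, with affine controls of degree $k$ on each step, the answer consists of two thresholds. The second order sufficient condition for a singular solution always implies the convergence of discrete local minima if and only if $r\ge 2k+3$, and the rates are then optimal. For a bounded scalar control, spurious oscillations are excluded on all singular arcs of order $q$ if and only if $r\ge(2q+1)(k+1)$. The second result needs no hypothesis on the number or the arrangement of the arcs. For regular bang-singular extremals we deduce an error estimate of order one and a starting point for the shooting algorithm. In contrast, every Runge--Kutta method with positive weights fails on some nondegenerate problem when each stage has its own control value.
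\end{abstract}

\maketitle

\section{Introduction}

This article concerns the numerical computation of optimal controls for systems of the form
\[
\dot x=f_0(x,u)+\sum_{i=1}^m v_if_i(x,u),\qquad t\in[0,T],
\]
with state $x\in\cR^n$, nonlinear control $u\in\cR^l$ and affine control $v\in\cR^m$. Rocket ascent, orbit transfer and many models of chemical and economic processes are of this type. Their solutions often contain singular arcs, on which minimizing the Hamiltonian does not determine $v$.

Aronna \cite{A12} (see also \cite{A18}) characterized the quadratic growth of totally singular solutions by a second order condition, and proved that this condition makes a shooting algorithm converge quadratically. Bang-singular solutions are treated in Aronna et al. \cite{ABDL,ABM}. A shooting algorithm has to be given the sequence of arcs, together with good approximations of the junction times and of the costate. In practice these are read from a \emph{direct method}, in which the state equation is replaced by a Runge--Kutta scheme and the resulting nonlinear program is solved. Often the direct method is the only one used. On singular arcs, however, it is known to be unreliable. The cost and the state converge, while the computed control may oscillate from one mesh point to the next with an amplitude that does not decrease. This is called \emph{ringing}. Remedies such as penalizing the variation of the control or lowering its degree are in use; see Schwartz \cite{Sch}, Betts \cite{Betts}, and Chen and Biegler \cite{CB}. Our aim is to decide which discretizations converge.

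The error estimates and order conditions of Hager \cite{Hag}, Dontchev et al. \cite{DHV}, Bonnans and Laurent-Varin \cite{BL}, and Hager et al. \cite{HHMRW} require a nondegenerate Hessian of the Hamiltonian with respect to the control. This excludes affine controls. The estimates of Veliov \cite{Vel}, Alt et al. \cite{AFS}, and Osmolovskii and Veliov \cite{OV} allow affine controls, but are designed for bang-bang solutions. Gr\"une and Kloeden \cite{GK} constructed schemes of high order for the trajectories of control-affine systems with measurable controls. The work closest to ours is that of Felgenhauer \cite{Fel}, who obtained a first order estimate for Euler's method and bang-singular-bang controls when the controlled vector fields are constant. We shall see that Euler's method can fail once these fields depend on the state. We are not aware of a convergence theorem for the singular controls of general nonlinear systems, or of a necessary condition on the scheme.

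Let $r$ be the order of the scheme, and let the affine controls be polynomials of degree at most $k$ on each step. We prove the following two statements for collocation methods. The conditions are sufficient for all Runge--Kutta methods.
\begin{itemize}
\item[(i)] Every singular solution that satisfies the sufficient condition of \cite{A12} is the limit of discrete local minima if and only if $r\ge2k+3$. Here $l$ and $m$ are arbitrary, and the vector fields need not commute.
\item[(ii)] For a bounded scalar control, ringing on singular arcs of order $q$ is impossible if and only if $r\ge(2q+1)(k+1)$. This covers all discrete stationary points, and the limit may have infinitely many arcs.
\end{itemize}
For the usual families with $s$ nodes, the largest admissible degrees are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $r$ & $k$ in (i) & $k$ in (ii), $q=1$\\ \hline
Gauss & $2s$ & $s-2$ & $\lfloor 2s/3\rfloor-1$\\
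Radau & $2s-1$ & $s-2$ & $\lfloor (2s-1)/3\rfloor-1$\\
Lobatto & $2s-2$ & $s-3$ & $\lfloor (2s-2)/3\rfloor-1$
\end{tabular}
\end{center}
The standard choice of one control value per node is $k=s-1$, and it is never admissible. We prove that this defect is shared by all Runge--Kutta methods with positive weights. When $r\ge3k+3$, we also show that the direct method finds the arcs of a regular bang-singular extremal and supplies the data needed for shooting.

The thresholds have a simple origin. The transformation of Goh \cite{Goh} is an integration by parts, after which the second variation controls only the primitive $y$ of $v$. An oscillation of $v$ of size one at the scale $h$ of the mesh therefore costs only $O(h^2)$. The optimizer can gain as much from the discretization error, unless the scheme integrates the total derivatives of $y^2$, $ty^2$ and $y^3$ exactly. The condition for $y^2$ is that of Cooper \cite{Coo} for the conservation of quadratic invariants. Our negative result for independent stage controls is akin to the theorem of Calvo et al. \cite{CIZ} on cubic invariants, and the factor $3$ in (ii) recalls the de-aliasing rule of Orszag \cite{Ors}.

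Section \ref{SecPb} contains the definitions and the main theorem. Section \ref{SecLoc} estimates the local error for oscillating controls. The sufficiency in (i) is proved in Section \ref{SecSing}, and the sufficiency in (ii) in Section \ref{SecRing}. Section \ref{SecShoot} deals with bang-singular extremals and shooting, and Section \ref{SecNec} with necessity.

\vspace{8pt}
\noindent\textbf{Notations.}
The space of real polynomials of degree at most $k$ is $\Pol_k$, and $|\cdot|$ denotes the maximum norm on $[0,1]$ in this space. The norm of $L^a(0,T)$ is $\|\cdot\|_a$. Costates are row vectors. We put $[f,g]:=(Dg)f-(Df)g$ and $\ad g:=[f_0,g]$. The letters $C$ and $c$ denote positive constants that are independent of $h$ and may change from line to line. The mesh size $h$ is always taken sufficiently small.

\section{Statement of the problem and main result}\label{SecPb}

\subsection{Statement of the problem}
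Problem (P) is
\begin{gather}
\varphi(x(0),x(T))\to\min,\qquad \eta(x(0),x(T))=0,\label{cost}\\
\dot x=F(x,u,v):=f_0(x,u)+\sum_{i=1}^mv_if_i(x,u),\label{state}
\end{gather}
where $u$ and $v$ are essentially bounded and $\eta$ has values in $\cR^{d_\eta}$. Problem (PB) is the case $l=0$, $m=1$, with the additional bound $|v(t)|\le1$.

\begin{assumption}
The functions $f_i$, $\varphi$ and $\eta$ are of class $C^\infty$.
\end{assumption}

Given $\alpha\ge0$ and a row vector $\beta$, put $\ell:=\alpha\varphi+\beta\eta$ and $H:=pF$. The costate equation and the transversality conditions are
\begin{equation}\label{costate}
-\dot p=H_x,\qquad p(0)=-D_1\ell,\qquad p(T)=D_2\ell .
\end{equation}
A trajectory is determined by $z=(x(0),u,v)$. For a variation $\bar z=(\bar x(0),\bar u,\bar v)$ we use the quadratic order of \cite{A12},
\[
\gamma(\bar z):=|\bar x(0)|^2+|\bar y(T)|^2+\|\bar u\|_2^2+\|\bar y\|_2^2,\qquad \bar y(t):=\int_0^t\bar v .
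\]

\begin{definition}\label{DefND}
A feasible point $\hat z$ of (P), with state $\hat x$ and cost $\hat J$, is a \emph{nondegenerate singular solution} if the following hold.
\begin{itemize}
\item[(a)] The controls $\hat u$ and $\hat v$ are of class $C^\infty$ on $[0,T]$.
\item[(b)] The derivative of $z\mapsto\eta(x(0),x(T))$ at $\hat z$ is onto.
\item[(c)] For some $\rho>0$, every feasible $z$ close to $\hat z$ in the uniform norm has cost at least $\hat J+\rho\gamma(z-\hat z)$.
\end{itemize}
\end{definition}

By \cite[Theorem 6.2]{A12}, property (c) is equivalent, under (a) and (b), to the uniform positivity of the Goh-transformed second variation on the critical subspace. This is the setting in which the shooting algorithm is shown to converge in \cite[Theorem 8.1]{A12}.

An \emph{extremal} of (PB) is a feasible trajectory together with $(\alpha,\beta)\ne0$, $\alpha\ge0$, and a solution $p$ of \eqref{costate}, such that $v=-\sign\sigma$ wherever the switching function $\sigma:=pf_1(x)$ is not zero. Let $q\ge1$, and suppose that
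\begin{equation}\label{brackets}
[f_1,\ad^if_1]\equiv0\qquad\text{for }0\le i\le2q-2 .
\end{equation}
For $q=1$ this is no restriction. Along solutions of the state and costate equations one then has
\begin{equation}\label{sigma}
\sigma^{(i)}=p\ad^if_1\quad(i<2q),\qquad \sigma^{(2q)}=(-1)^qR\,(v-\Gamma).
\end{equation}
The last formula holds where $R\ne0$, with
\[
R(x,p):=(-1)^qp\,[f_1,\ad^{2q-1}f_1],\qquad \Gamma(x,p):=(-1)^{q+1}\frac{p\ad^{2q}f_1}{R}.
\]
Thus $\Gamma$ is the singular control in feedback form.

\begin{definition}
An extremal is \emph{of order $q$} if \eqref{brackets} holds and $R>0$ almost everywhere on the set $\{t:|v(t)|<1\}$.
\end{definition}

The inequality $R>0$ is the strengthened generalized Legendre--Clebsch condition.

\subsection{The direct method}
Fix a Runge--Kutta method with $s$ stages, matrix $A$ and weights $b_i$. Its nodes $\mathbf c=(c_1,\dots,c_s):=A\one$ are supposed to lie in $[0,1]$, and its classical order is $r\ge1$. Fix also $k\ge0$. Put $h:=T/N$ and $t_j:=jh$. On the $j$th step the controls are
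\[
u^h(t_j+h\tau)=u_j(\tau),\quad v^h(t_j+h\tau)=v_j(\tau),\qquad (u_j,v_j)\in\Pol_{k+1}^l\times\Pol_k^m .
\]
Problem (P$_h$) is \eqref{cost}, written for $(x_0,x_N)$, with \eqref{state} replaced by
\begin{equation}\label{RK}
X_{j,i}=x_j+h\sum_{i'}A_{ii'}F_{j,i'},\qquad x_{j+1}=x_j+h\sum_ib_iF_{j,i},
\end{equation}
where $F_{j,i}:=F(X_{j,i},u_j(c_i),v_j(c_i))$. In the convergence results the controls, the states and the stage values stay in a bounded set independent of $h$. The stage values are then uniquely determined, and $x_{j+1}=\Phi_h(x_j,u_j,v_j)$ with $\Phi_h$ smooth. In the proofs of those results we may therefore suppose that the $f_i$ have compact support.

In the discrete version (PB$_h$) of (PB), the bound takes the form $v_j\in K$.

\begin{assumption}
The set $K\subset\Pol_k$ is convex and compact, it contains $\{w:|w|\le1\}$, and there is $C_K>0$ such that
\begin{equation}\label{K}
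|1\pm w|\le C_K\int_0^1(1\pm w)\dd\tau\qquad\text{for all }w\in K .
\end{equation}
\end{assumption}

This holds for $K=\{w:|w|\le1\}$. It also holds for the nodal bounds $|w(c_i)|\le1$, if the weights are positive, $r\ge k+1$, and there are at least $k+1$ distinct nodes. Indeed, in that case $\int(1\pm w)=\sum_ib_i|1\pm w(c_i)|$.

A feasible point of (PB$_h$) is \emph{stationary} if there are $(\alpha,\beta)\neq0$, $\alpha\ge0$, and $p_0,\dots,p_N$ such that $p_0=-D_1\ell$, $p_N=D_2\ell$ and
\begin{equation}\label{KKT}
p_j=p_{j+1}D_x\Phi_h(x_j,v_j),\qquad p_{j+1}D_v\Phi_h(x_j,v_j)(w-v_j)\ge0\quad(w\in K).
\end{equation}
Every local minimum is stationary, by the multiplier rule. We say that a sequence of stationary points, with $h\to0$, \emph{tends to an extremal} if the multipliers $(\alpha,\beta)$ converge to those of the extremal, the states and costates converge uniformly over the mesh, and the controls converge weakly$^*$. Weak convergence of the controls leaves room for ringing.

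\subsection{Main result}

\begin{definition}
The direct method is \emph{locally convergent} if, for every problem (P) and every nondegenerate singular solution $\hat z$, the problems (P$_h$) have local minima $z^h=(x_0,u^h,v^h)$ with $\|z^h-\hat z\|_\infty\to0$.

It is \emph{free of ringing at order $q$} if, for every problem (PB) and every sequence of stationary points that tends to an extremal of order $q$, the controls converge in $L^1$.
\end{definition}

\begin{theorem}\label{Main}
Consider a collocation method with $s$ nodes, positive weights and order $r$. Let $0\le k\le s-1$ and $q\ge1$.
\begin{itemize}
\item[(i)] The direct method is locally convergent if and only if $r\ge2k+3$.
\item[(ii)] It is free of ringing at order $q$ if and only if $r\ge(2q+1)(k+1)$.
\end{itemize}
Both conditions are sufficient for an arbitrary Runge--Kutta method.
\end{theorem}

This follows from the more precise Theorems \ref{ThSing}, \ref{ThRing} and \ref{ThNec}.

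\section{The local error for oscillating controls}\label{SecLoc}

Classical error bounds involve derivatives of the control, whereas a discrete control may vary by an amount of order one within a step. We need to know how the local error depends on such variations.

In the variables $\tau=(t-t_j)/h$ and $\nu=hv_j$, the state equation on one step is
\begin{equation}\label{scaled}
\frac{\mathrm dX}{\mathrm d\tau}=hf_0(X,u(\tau))+\sum_{i=1}^m\nu_i(\tau)f_i(X,u(\tau)),\qquad X(0)=x .
\end{equation}
Let $e(x,h,u,\nu)$ be the result of one Runge--Kutta step of length $1$ for \eqref{scaled}, minus $X(1)$. For $(x,u)$ in a bounded set and $(h,\nu)$ near $0$, the function $e$ is smooth, and it vanishes when $(h,\nu)=0$. Given $(U,V)$ and $\pi=(\mu,\nu)$ in $\Pol^l_{k+1}\times\Pol_k^m$, put
\[
\tilde e(h,\pi):=e\big(x,\,h,\,U(h\,\cdot)+\mu,\,hV(h\,\cdot)+\nu\big).
\]
Here $(U,V)$ is the smooth part of the control and $\pi$ is the oscillating part.

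\begin{lemma}\label{LemLoc}
For all $(x,U,V)$, one has $\partial_h^iD_\pi^{i'}\tilde e(0,0)=0$ whenever $i+i'(k+1)\le r$.
\end{lemma}

\begin{proof}
Fix $\pi$. The polynomials
\[
\tilde U(t):=U(t)+h^{k+1}\mu(t/h),\qquad \tilde V(t):=V(t)+h^k\nu(t/h)
\]
have bounded coefficients as $h\to0$. The vector $\tilde e(h,h^{k+1}\pi)$ is the local error of a step of length $h$ for the equation $\dot x=F(x,\tilde U(t),\tilde V(t))$. Hence it is $O(h^{r+1})$.

Write the Taylor series of $\tilde e$ as $\sum h^ie_{i,i'}(\pi)$, with $e_{i,i'}$ homogeneous of degree $i'$. We have shown that, for each $a\le r$ and each $\pi$,
\[
\sum_{i+i'(k+1)=a}e_{i,i'}(\pi)=0 .
\]
The terms of this sum have different degrees in $\pi$, so each of them vanishes.
\end{proof}

\begin{corollary}\label{CorLoc}
The following estimates are uniform for $x,U,V,v$ in bounded sets.
\begin{itemize}
\item[(a)] Let $r\ge2k+3$. Then $\tilde e(h,0)$ and $D_x\tilde e(h,0)$ are $O(h^{r+1})$. If $h\le\eps\le1$, $|\mu|\le\eps$ and $|\nu|\le\eps h$, then
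\[
|\tilde e(h,\pi)-\tilde e(h,0)|\le Ch\big(h^{k+2}|\pi|+\eps|\pi|^2\big),
\]
with $C$ independent of $\eps$.
\item[(b)] Let $l=0$ and $r\ge(2q+1)(k+1)$. Then $e(x,h,hv)$ and its first derivatives with respect to $x$ and $v\in\Pol_k^m$ are $O(h^{2q+2})$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The lemma gives the first assertion, as well as $D_\pi\tilde e(h,0)=O(h^{k+3})$ and $D^2_\pi\tilde e(h,0)=O(h^2)$. In the third order Taylor remainder with respect to $\pi$, the terms that contain a factor $\nu$ are at most $C|\nu||\pi|^2$. Since $\tilde e$ vanishes for $(h,\nu)=0$, we have $|D^3_\mu\tilde e|\le C(h+|\nu|)$. So the remaining term is at most $Ch|\mu|^3$.

(b) Take $V=0$. By the lemma, all derivatives of $e$ in $(h,\nu)$ of total order at most $2q+1$ vanish at $(h,\nu)=0$. Hence $e(x,h,hv)$ is $h^{2q+2}$ times a smooth function of $(x,h,v)$.
\end{proof}

\section{Convergence to totally singular solutions}\label{SecSing}

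In this section $l$ and $m$ are arbitrary. We write $y^h$ and $\hat y$ for the primitives of $v^h$ and $\hat v$ that vanish at $0$, and $J_h$ for the discrete cost.

\begin{theorem}\label{ThSing}
Let $r\ge2k+3$, and let $\hat z$ be a nondegenerate singular solution of (P). There is $\eps>0$ such that, for small $h$, problem (P$_h$) restricted to $\|z-\hat z\|_\infty\le\eps$ has solutions. Each of them is a local minimum of (P$_h$) and satisfies
\begin{gather*}
|x_0-\hat x(0)|+\|u^h-\hat u\|_2+\|y^h-\hat y\|_2\le Ch^{k+2},\qquad \|v^h-\hat v\|_2\le Ch^{k+1},\\
\|u^h-\hat u\|_\infty+h\|v^h-\hat v\|_\infty\le Ch^{k+3/2},\qquad |J_h-\hat J|\le Ch^{\min(r,2k+4)} .
\end{gather*}
\end{theorem}

The rates in $L^2$ are those of best approximation by piecewise polynomials. For Gauss or Radau collocation with $s\ge2$ nodes one may take $k=s-2$. This amounts to adding to the standard method one linear equation for each step and each affine control.

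The proof uses two lemmas, one for the continuous problem and one for the scheme. Let $E(z):=(x(0),x(T))$, which is smooth near $\hat z$ for the uniform norm, and put $\hat E:=E(\hat z)$. By Definition \ref{DefND}(b) there is a unique multiplier with $\alpha=1$. We use it to define $\ell$ and $H$, and we call its costate $\hat p$. Along the solution, the first order, Legendre--Clebsch and Goh necessary conditions \cite[Corollaries 3.14 and 5.3]{A12} give
\begin{equation}\label{Goh}
H_u=0,\qquad H_v=0,\qquad H_{vu}=0,\qquad H_{vx}F_v\ \text{is symmetric}.
\end{equation}
Smooth controls are dense in $L^1$. So we can choose smooth directions $\zeta_1,\dots,\zeta_{d_\eta}$ whose images under $D(\eta\circ E)(\hat z)$ form the canonical basis. For $a\in\cR^{d_\eta}$ we write $a\zeta:=\sum_ia_i\zeta_i$.

\begin{lemma}\label{LemCont}
For $z$ uniformly close to $\hat z$, feasible or not, and $\gamma:=\gamma(z-\hat z)$, one has
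\begin{gather}
|E(z)-\hat E|\le C\gamma^{1/2},\qquad |\ell(E(z))-\hat J|\le C\gamma,\label{upper}\\
\ell(E(z))-\hat J\ge c\gamma-C|\eta(E(z))|^2 .\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Bars denote differences from the solution, and omitted arguments are those of the solution. As in \cite[Section 6]{A12}, put $\xi:=\bar x-F_v\bar y$. Then
\[
\dot\xi=F(x,u,v)-F(\hat x,\hat u,v)-\dot F_v\,\bar y ,
\]
so that $|\dot\xi|\le C(|\xi|+|\bar y|+|\bar u|)$. Gronwall's lemma bounds $\|\xi\|_\infty$, $\|\dot\xi\|_2$, $\|\bar x\|_2$ and $|\bar x(T)|$ by $C\gamma^{1/2}$. This proves the first estimate.

Next we use \eqref{costate}, the identity $H(x,u,v)=H(x,u,\hat v)+H_v(x,u)\bar v$, and the first three relations in \eqref{Goh}. They give
\begin{align*}
\ell(E(z))-\hat J&=\int_0^T\big(H(x,u,v)-H-H_x\bar x\big)\dd t+O(\gamma)\\
&=\int_0^T\bar v^\top H_{vx}(\xi+F_v\bar y)\dd t+O(\gamma).
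\end{align*}
Since $H_{vx}F_v$ is symmetric, an integration by parts shows that the last integral is $O(\gamma)$. This proves \eqref{upper}.

Consider now $\lambda(a):=\ell(E(z+a\zeta))-\hat J$ for small $a$. Its second derivative is bounded, and $|\lambda(a)|\le C(\gamma+|a|^2)$ by \eqref{upper}. Taking $|a|=\gamma^{1/2}$ in Taylor's formula, we get $|D\lambda(0)|\le C\gamma^{1/2}$. By the implicit function theorem there is $a$ with $|a|\le C|\eta(E(z))|$ such that $z+a\zeta$ is feasible. For this $a$, Definition \ref{DefND}(c) gives $\lambda(a)\ge\frac\rho2\gamma-C|a|^2$. Therefore
\[
\lambda(0)\ge\tfrac\rho2\gamma-C|a|\gamma^{1/2}-C|a|^2\ge\tfrac\rho4\gamma-C|a|^2,
\]
which is \eqref{lower}.
\end{proof}

Let $z^I:=(\hat x(0),u^I,v^I)$, where $u^I$ and $v^I$ are the $L^2$-projections of $\hat u$ and $\hat v$ on the discrete controls. Put $d:=h^{k+2}$. The function $v^I-\hat v$ is $O(h^{k+1})$ and has mean zero on each step. Hence
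\begin{equation}\label{interp}
\gamma(z^I-\hat z)^{1/2}\le Cd,\qquad \|z^I-\hat z\|_\infty\le Ch^{k+1}.
\end{equation}
Comparing the projections with Taylor polynomials, we also see that $(u_j^I,v_j^I)=(U_j(h\,\cdot),V_j(h\,\cdot))$ with $U_j$ and $V_j$ uniformly bounded.

For a discrete point $z$ put
\[
g:=\gamma(z-z^I)^{1/2},\qquad \pi_j:=\big(u_j-u_j^I,\ h(v_j-v_j^I)\big).
\]
The second component of $\pi_j$ is the derivative in $\tau$ of the primitive of $v-v^I$. That primitive is a polynomial of degree at most $k+1$ on the step. By equivalence of norms,
\begin{equation}\label{inverse}
\sum_jh|\pi_j|^2\le Cg^2 .
\end{equation}
Finally, let $E_h(z):=(x_0,x_N)$ and $\Delta(z):=E_h(z)-E(z)$.

\begin{lemma}\label{LemDisc}
Let $r\ge2k+3$ and $0<\eps\le1/2$. If $h$ is small and $\|z-\hat z\|_\infty\le\eps$, then
\[
|\Delta(z^I)|\le Ch^r,\qquad |\Delta(z)-\Delta(z^I)|\le C(dg+\eps g^2),
\]
with $C$ independent of $\eps$.
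\end{lemma}

\begin{proof}
Let $e_j$ be the local error on step $j$, and let $\Theta_j$ be the exact flow from $t_j$ to $T$ for the controls of $z$. Telescoping $\Theta_j(x_j)$ gives
\[
x_N-x(T)=\sum_jM_je_j,\qquad M_j:=\int_0^1D\Theta_{j+1}(x_{j+1}-\theta e_j)\dd\theta .
\]
The matrices $M_j$ are bounded. We mark by a superscript $I$ the same objects for $z^I$. Corollary \ref{CorLoc}(a) gives $e_j^I=O(h^{r+1})$, and the first estimate follows.

By the continuous and discrete Gronwall lemmas and \eqref{inverse},
\[
|x_j-x^I_j|+|M_j-M_j^I|\le C\big(|x_0-\hat x(0)|+\|u-u^I\|_1+\|v-v^I\|_1\big)\le Cg/h .
\]
Corollary \ref{CorLoc}(a), used with $2\eps$, now yields
\[
|M_je_j-M_j^Ie_j^I|\le Ch\big(d|\pi_j|+\eps|\pi_j|^2\big)+Ch^{r}g .
\]
We sum over $j$, and use \eqref{inverse} and $h^{r-1}\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSing}]
\emph{Step I: bounds for the cost.} Let $z$ be a discrete point with $\|z-\hat z\|_\infty\le\eps$. Then $g\le C$, and Lemma \ref{LemDisc} gives $|\Delta(z)|\le C(d+\eps g^2)$. By \eqref{upper} and \eqref{interp}, $|E(z)-\hat E|\le C(g+d)$. Put $\kappa_h:=D\ell(\hat E)\Delta(z^I)$. This number is $O(h^r)$ and does not depend on $z$. Taylor's formula and Lemma \ref{LemDisc} give
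\[
\ell(E_h(z))=\ell(E(z))+\kappa_h+O(dg+d^2+\eps g^2).
\]
If $z$ is feasible for (P$_h$), the left-hand side is $J_h(z)$, and $|\eta(E(z))|\le C|\Delta(z)|$. We apply Lemma \ref{LemCont} and \eqref{interp}, and fix $\eps$ so small that the terms $\eps g^2$ are absorbed. For feasible $z$ we obtain
\begin{equation}\label{twosided}
cg^2-Cd^2\le J_h(z)-\hat J-\kappa_h\le C(g^2+d^2).
\end{equation}

\emph{Step II: a feasible point.} Let $\zeta_i^I$ be the projection of $\zeta_i$, and take $z=z^I+a\zeta^I$, for which $g\le C|a|$. We have $\eta(E(z^I))=O(d)$ and $\|\zeta_i^I-\zeta_i\|_\infty=O(h)$. Hence
\[
|\eta(E_h(z))-a|\le C(d+h|a|+|a|^2).
\]
By Brouwer's theorem, $a\mapsto a-\eta(E_h(z))$ has a fixed point with $|a|\le Cd$. This gives a feasible point with $g\le Cd$.

\emph{Step III: conclusion.} The restricted problem has a nonempty compact feasible set, and hence a solution. By Step II and \eqref{twosided}, every solution satisfies $g\le Cd$ and $|J_h-\hat J|\le C(h^r+d^2)$. The remaining estimates follow from \eqref{interp} and \eqref{inverse}, since the latter also gives $\max_j|\pi_j|\le Ch^{-1/2}g$. In particular $\|z^h-\hat z\|_\infty\to0$, so the restriction is inactive.
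\end{proof}

\section{Absence of ringing for bounded controls}\label{SecRing}

We turn to (PB). No growth condition is assumed in this section, and the extremal may have any structure. Throughout the section, \eqref{brackets} holds and $r\ge(2q+1)(k+1)$.

\begin{theorem}\label{ThRing}
Every bounded sequence of stationary points of (PB$_h$), with $h\to0$ and $|\alpha|+|\beta|=1$, has a subsequence that tends to an extremal.

If a sequence of stationary points tends to an extremal $(\hat x,\hat v,\hat p)$ of order $q$, then $v^h\to\hat v$ in $L^1$. The convergence is locally uniform on every open interval on which the extremal satisfies $\hat\sigma\equiv0$, $R>0$ and $|\Gamma|<1$.
\end{theorem}

We first rewrite \eqref{KKT} in terms of a rescaled switching function, and then show that a quadratic expression in this function is almost monotone.

\subsection{The discrete switching function}
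Consider a bounded sequence of stationary points with bounded $(\alpha,\beta)$. The $p_j$ are bounded by \eqref{KKT}. On $(t_j,t_{j+1})$, let $x^h$ and $p^h$ solve the state and costate equations exactly for the control $v^h$, with $x^h(t_j+)=x_j$ and $p^h(t_{j+1}-)=p_{j+1}$. By Corollary \ref{CorLoc}(b), their jumps at the mesh points are $O(h^{2q+2})$. Put $\sigma^h:=p^hf_1(x^h)$. Formulas \eqref{sigma} hold for $\sigma^h$ inside each step.

The derivative of the exact step in a direction $w\in\Pol_k$, multiplied by $p_{j+1}$, equals $h\int_0^1\sigma^h(t_j+h\tau)w(\tau)\dd\tau$. By Corollary \ref{CorLoc}(b), the same formula holds for $\Phi_h$ after adding to $\sigma^h$ a polynomial in $\tau$ of size $O(h^{2q+1})$.

The function $\tau\mapsto h^{-2q}\sigma^h(h\tau)$ and its derivatives of order less than $2q$ have jumps $O(h^2)$ at the integers. We remove them by adding, on each $[j,j+1]$, a Hermite interpolation polynomial with coefficients $O(h^2)$. This gives $\psi\in W^{2q,\infty}(0,N)$ and functions $\omega_j$, with $\sup|\omega_j|\le Ch$, such that
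\begin{gather}
\psi^{(i)}(\tau)=h^{i-2q}(\sigma^h)^{(i)}(h\tau)+O(h^2)\qquad(0\le i\le2q),\label{psi}\\
\int_0^1\big(\psi(j+\tau)+\omega_j(\tau)\big)\big(w(\tau)-v_j(\tau)\big)\dd\tau\ge0\qquad(w\in K).\label{VI}
\end{gather}

\begin{lemma}\label{LemBang}
If $\sup_\tau|\psi(j+\tau)+\omega_j(\tau)-a|<|a|/C_K$ for some $a\in\cR$, then $v_j\equiv-\sign a$.
\end{lemma}

\begin{proof}
Suppose that $a>0$, and call the supremum $\delta$. By \eqref{VI} with $w=-1$, and by \eqref{K},
\[
0\ge a\int_0^1(1+v_j)\dd\tau-\delta\,|1+v_j|\ge(a/C_K-\delta)\,|1+v_j| .
\]
Hence $v_j=-1$. The case $a<0$ is symmetric.
\end{proof}

\subsection{A monotonicity formula}
Suppose now that the sequence tends to an extremal. Let $I$ be a compact interval on which this extremal satisfies $R>0$ and $|\Gamma|<1$. It need not be singular on $I$. Put $R_j:=R(x_j,p_j)$ and $\Gamma_j:=\Gamma(x_j,p_j)$. For some $\kappa>0$ and all the steps in $I$,
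\begin{equation}\label{model}
\kappa\le R_j\le C,\quad |\Gamma_j|\le1-\kappa,\quad \psi^{(2q)}(j+\tau)=(-1)^qR_j\big(v_j(\tau)-\Gamma_j\big)+O(h).
\end{equation}
Define
\[
W:=\sum_{i=0}^{q-1}(-1)^{q-1-i}\psi^{(i)}\psi^{(2q-1-i)},\qquad D_j:=\max_{0\le i\le2q}\|\psi^{(i)}\|_{L^\infty(j,j+q)} .
\]
The function $W$ is modelled on the pairing of state and costate in Fuller's problem, whose monotonicity is classical; see \cite{ZB} for that problem. Its derivative telescopes to
\begin{equation}\label{Wdot}
W'=(\psi^{(q)})^2+(-1)^{q-1}\psi\,\psi^{(2q)} .
\end{equation}

\begin{lemma}\label{LemMono}
If $[t_j,t_{j+q}]\subset I$, then $|W|\le qD_j^2$ on $[j,j+q]$, and
\begin{equation}\label{mono}
W(j+q)-W(j)\ge c\min(D_j,D_j^2)-Ch^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Put
\[
P:=\sum_{i=j}^{j+q-1}\Big|\int_0^1\big(\psi(i+\tau)+\omega_i(\tau)\big)\dd\tau\Big|,\qquad B:=\|\psi^{(q)}\|_{L^2(j,j+q)} .
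\]
On the step $i$, \eqref{model} and \eqref{Wdot} give $W'=(\psi^{(q)})^2+R_i\psi\,(\Gamma_i-v_i)+O(hD_j)$. The constants $w=\Gamma_i\pm\kappa$ belong to $K$, so \eqref{VI} yields
\[
\int_0^1(\psi+\omega_i)(\Gamma_i-v_i)\dd\tau\ge\kappa\,\Big|\int_0^1(\psi+\omega_i)\dd\tau\Big| .
\]
Also $|v_i-\Gamma_i|\le C(D_j+h)$ by \eqref{model}. Summing over the $q$ steps, we get
\begin{equation}\label{mono1}
W(j+q)-W(j)\ge B^2+\kappa^2P-Ch(D_j+h).
\end{equation}

We claim that $D_j\le C(P+B+h)$. By \eqref{model}, on each step $\psi^{(q)}$ differs by $O(h)$ in $W^{q,\infty}$ from an element of $\Pol_{k+q}$. Hence the derivatives of $\psi$ of orders $q,\dots,2q$ are $O(B+h)$. So $\psi$ differs by $O(B+h)$ in $W^{2q,\infty}(j,j+q)$ from its Taylor polynomial of degree $q-1$ at $j$. The means of this polynomial over the $q$ steps are $O(P+B+h)$. These means define a norm on $\Pol_{q-1}$, because a polynomial for which they all vanish has $q$ zeros. This proves the claim.

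Inserting the claim in \eqref{mono1} gives $W(j+q)-W(j)\ge c(P+B^2)-Ch^2$. The claim also gives $\min(D_j,D_j^2)\le C(P+B^2+h^2)$, and \eqref{mono} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRing}]
\emph{Step I: the limit.} The functions $x^h$ and $p^h$ are uniformly Lipschitz up to jumps of total size $O(h^{2q+1})$. Along a subsequence they converge uniformly, $(\alpha,\beta)$ converges, and $v^h$ converges weakly$^*$ to some $\hat v$. The equations are affine in $v$, so the limit satisfies the state equation, the endpoint constraint and \eqref{costate}.

Let $\bar v^h$ be the function equal on each step to the mean of $v^h$. It has the same weak limit, and $|\bar v^h|\le1$ by \eqref{K}. Hence $|\hat v|\le1$. If $\hat\sigma(t)\ne0$, then \eqref{psi} and Lemma \ref{LemBang} show that $v^h=-\sign\hat\sigma(t)$ in a fixed neighbourhood of $t$. So the limit is an extremal.

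\emph{Step II: singular intervals.} Let $I$ be as in Lemma \ref{LemMono}, and suppose that $\hat\sigma\equiv0$ on $I$. Put
\[
\Lambda(\tau):=1+\max_{0\le i<2q}|\psi^{(i)}(\tau)|^{1/(2q-i)} .
\]
Then $|W|\le q\Lambda^{2q+1}$. By \eqref{sigma} and \eqref{psi}, $h\Lambda\to0$ uniformly for $h\tau\in I$.

Fix $\delta>0$. Suppose that $W(j)\ge\delta$, where $t_j$ is at a distance at least $\delta$ from the right end of $I$. We claim that there is an integer $L$ with
\begin{equation}\label{escape}
0<L\le q\Lambda(j),\qquad W(j+L)\ge W(j)+c_\delta\Lambda(j)^{2q+1},
\end{equation}
where $c_\delta>0$ does not depend on $h$ or $j$. Write $\Lambda=\Lambda(j)$. We choose below a small constant $\theta\in(0,1)$, and then a large constant $\Lambda_0\ge2q/\theta$.

Suppose first that $\Lambda>\Lambda_0$. Let $L$ be a multiple of $q$ in $[\theta\Lambda/2,\theta\Lambda]$. Since $\psi^{(2q)}$ is bounded, Taylor's formula and the equivalence of norms on $\Pol_{2q-1}$ give
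\[
\frac1L\int_j^{j+L}|\psi|\ge c\max_{i<2q}|\psi^{(i)}(j)|L^i-CL^{2q}\ge\big(c\,\theta^{2q-1}-C\theta^{2q}\big)\Lambda^{2q}.
\]
We fix $\theta$ so that the last coefficient is positive. Summing \eqref{mono} over the $L/q$ blocks, and using $\min(D,D^2)\ge D-1$, we obtain
\[
W(j+L)-W(j)\ge c\int_j^{j+L}|\psi|-CL .
\]
This is at least $c\Lambda^{2q+1}$ if $\Lambda_0$ is large. If instead $\Lambda\le\Lambda_0$, take $L=q$. Then $qD_j^2\ge\delta$, and \eqref{escape} follows directly from \eqref{mono}.

As $0\le W(j)\le q\Lambda^{2q+1}$, inequality \eqref{escape} shows that $W^{1/(2q+1)}$ increases by at least $c'_\delta L$ between $j$ and $j+L$. We may repeat the argument from $j+L$, as long as the distance to the end of $I$ is at least $\delta$. If the initial distance was at least $2\delta$, we reach a point where $W^{1/(2q+1)}\ge c'_\delta\delta/h$. This contradicts $h\Lambda\to0$. The case $W(j)\le-\delta$ is excluded in the same way, going backward in time.

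Thus $W(j)\to0$ uniformly for $t_j$ in a compact subset of the interior of $I$. By \eqref{mono}, $D_j\to0$ on such subsets, and by \eqref{model}, $|v_j-\Gamma_j|\to0$. Since $\hat v=\Gamma(\hat x,\hat p)$ on $I$, this proves the locally uniform convergence.

\emph{Step III: convergence in $L^1$.} By \eqref{K}, $|1\mp v^h(t)|\le C_K(1\mp\bar v^h(t))$. The integral of the right-hand side over $\{\hat v=\pm1\}$ tends to zero by weak convergence. It remains to treat $S:=\{|\hat v|<1\}$.

A Lipschitz function has derivative zero almost everywhere on its zero set. So $\hat\sigma,\dots,\hat\sigma^{(2q)}$ vanish almost everywhere on $S$. Hence almost every $t\in S$ is a density point of $S$ at which $R>0$ and $\Gamma=\hat v\in(-1,1)$. Let $\hat W$ be defined like $W$, with $\hat\sigma$ in place of $\psi$. Near such a point $t$,
\[
\hat W'=(\hat\sigma^{(q)})^2+R\,\hat\sigma\,(\Gamma-\hat v)\ge c|\hat\sigma| .
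\]
The function $\hat W$ vanishes at points arbitrarily close to $t$ on both sides. Therefore $\hat\sigma\equiv0$ near $t$, and Step II applies. So $v^h\to\hat v$ almost everywhere on $S$, and dominated convergence ends the proof.
\end{proof}

\subsection{Convergence of discrete minima}
A feasible trajectory of (PB) is a \emph{strict strong minimum} if, for some $\eps>0$, every other feasible trajectory with $\|x-\hat x\|_\infty\le\eps$ has a larger cost.

\begin{proposition}\label{PropEx}
Let $(\hat x,\hat v)$ be a strict strong minimum. Suppose that all the extremals associated with it have $\alpha>0$ and are of order $q$. Then, for small $h$, (PB$_h$) has local minima whose states converge uniformly to $\hat x$ and whose controls converge to $\hat v$ in $L^1$.
\end{proposition}

\begin{proof}
The initial state $\hat x(0)$ and the means of $\hat v$ over the steps generate discrete states that converge to $\hat x$. So the corresponding value $\eta_h$ of $\eta$ tends to zero. Choose $M_h\to\infty$ with $M_h|\eta_h|\to0$. Drop the endpoint constraint, and minimize $\varphi+M_h|\eta|$ over the discrete trajectories with $\max_j|x_j-\hat x(t_j)|\le\eps$. Every limit of these minimizers is feasible and costs no more than $(\hat x,\hat v)$. Hence it equals $(\hat x,\hat v)$, and the restriction on $x_j$ is inactive.

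Suppose that $\eta\ne0$ along a subsequence. Then \eqref{KKT} and the transversality conditions hold with $(\alpha,\beta)$ proportional to $(1,M_h\eta^\top/|\eta|)$. Step I of the preceding proof gives an extremal with $\alpha=0$, which is excluded. So the minimizers are feasible, and they are local minima of (PB$_h$). Theorem \ref{ThRing} applies to each of their subsequences.
\end{proof}

For generic systems with a free final state, no hypothesis on the solution is needed.

\begin{corollary}
Let $r\ge3k+3$. There is an open and dense set of pairs $(f_0,f_1)$, in the Whitney $C^\infty$ topology, with the following property. Fix any $T$, any initial state, and any cost $\varphi(x(T))$ without critical points, and leave the final state free. Then every bounded sequence of global minima of (PB$_h$), with $h\to0$, has a subsequence whose controls converge in $L^1$ to an optimal control.
\end{corollary}

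\begin{proof}
For an open and dense set of pairs, every extremal with $p\ne0$ has the following two properties. Its control is smooth on an open set of full measure \cite[Theorem 1]{BS}. On every interval where $\sigma\equiv0$, one has $p[f_1,[f_0,f_1]]\ne0$ almost everywhere \cite{BK}, \cite[Section 2]{BS}.

By Theorem \ref{ThRing} with $q=1$, a subsequence tends to an extremal. This extremal is optimal, because every admissible control can be approximated by its means over the steps. Its multiplier is unique up to a positive factor, and $\hat p\neq0$. Kelley's necessary condition \cite{KKM} gives $R\ge0$ on each interval where $\hat v$ is smooth and $|\hat v|<1$. By the two properties above, the extremal is of order $1$, and Theorem \ref{ThRing} applies again.
\end{proof}

\section{Error estimate for bang-singular extremals: application to the shooting algorithm}\label{SecShoot}

In this section $q=1$ and $r\ge3k+3$. We call an extremal of (PB) \emph{regular} if $\alpha=1$ and the following hold.
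\begin{itemize}
\item[(a)] It is a finite concatenation of bang and singular arcs, the first and the last of which are bang.
\item[(b)] One has $R>0$ and $|\Gamma|<1$ on each closed singular arc.
\item[(c)] The function $\hat\sigma$ vanishes only on the singular arcs and at the junctions, and $\hat\sigma'\ne0$ at the junctions between two bang arcs.
\end{itemize}

We define a shooting function in the manner of \cite{A12,ABM}. Its argument is $\chi=(x(0),p(0),\beta,\theta)$, where $\theta$ is the vector of junction times. One integrates the state and costate equations with the sequence of arcs of the extremal, taking $v=\pm1$ on the bang arcs and $v=\Gamma(x,p)$ on the singular ones. The vector $\shoot(\chi)$ consists of $\eta$, the residuals of the transversality conditions, the values of $\sigma$ at the bang-bang junctions, and the values of $(\sigma,\sigma')$ at the entry times of the singular arcs.

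The map $\shoot$ is smooth near the point $\hat\chi$ given by the extremal, and $\shoot(\hat\chi)=0$. If $\shoot'(\hat\chi)$ is one-to-one, the Gauss--Newton method converges quadratically near $\hat\chi$. The relation of this hypothesis to second order sufficient conditions is studied in \cite{ABM}.

\begin{theorem}\label{ThShoot}
Let a sequence of stationary points of (PB$_h$), with $\alpha=1$, tend to a regular extremal. There are times $\theta^h$, converging to the junction times, with the following properties.
\begin{itemize}
\item[(i)] On each bang arc defined by $\theta^h$, the control $v^h$ equals the corresponding bound exactly, except on a number of steps that is bounded independently of $h$.
\item[(ii)] The point $\chi^h:=(x_0,p_0,\beta,\theta^h)$ satisfies $|\shoot(\chi^h)|\le Ch$.
\end{itemize}
If, in addition, $\shoot'(\hat\chi)$ is one-to-one, then
\[
|\chi^h-\hat\chi|+\|x^h-\hat x\|_\infty+\|p^h-\hat p\|_\infty+\|v^h-\hat v\|_1\le Ch,
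\]
and, for small $h$, the shooting algorithm started from $\chi^h$ converges quadratically to $\hat\chi$.
\end{theorem}

The order in $L^1$ cannot be improved in general, since $\hat v$ jumps inside a step. The proof rests on the following lemma, which says that a discrete control leaves a singular arc within a bounded number of steps. Recall that now $W=\psi\psi'$.

\begin{lemma}\label{LemBSB}
Let $I$ be as in Lemma \ref{LemMono}. There are constants $M$ and $L$, independent of $h$, such that the integers $j$ with $t_j\in I$ and $|W(j)|<M$ are consecutive. Suppose that there are such integers, and call them $j_-,\dots,j_+$. Then
\begin{equation}\label{sumD}
\sum_{j_-\le j<j_+}D_j\le C .
\end{equation}
Moreover, $v^h$ is constant and equal to a bound on the steps of $I$ after $t_{j_+}+Lh$, and likewise on those before $t_{j_-}-Lh$.
\end{lemma}

\begin{proof}
Let $M\ge1$. By Lemma \ref{LemMono}, $W(j+1)>W(j)$ whenever one of these two numbers has modulus at least $1$. So the set where $W\ge M$ is a final segment, and the set where $W\le-M$ is an initial segment. This proves the first assertion.

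For $j_-\le j<j_+$, inequality \eqref{mono} shows that $D_j\le C$. Hence
\[
W(j+1)-W(j)\ge cD_j^2-Ch^2\ge c\big(|W(j)|+|W(j+1)|\big)-Ch^2 .
\]
For some $\vartheta<1$, the positive and negative parts of $W$ therefore satisfy
\[
W(j)^+\le\vartheta\,W(j+1)^++Ch^2,\qquad W(j+1)^-\le\vartheta\,W(j)^-+Ch^2 .
\]
It follows that $|W(j)|$, and then $D_j^2$, is at most $C(h^2+\vartheta^{j-j_-}+\vartheta^{j_+-j})$. There are at most $T/h$ steps, and so \eqref{sumD} holds.

We now choose $M$ and $L$. By \eqref{model} there are $\kappa_1,C_1>0$ such that $|\psi''|\le C_1$ on all the steps in $I$, and $\psi''\ge\kappa_1$ on those where $v_j=-1$. By Lemma \ref{LemBang} there is $M_1$ such that
\begin{equation}\label{crit}
\psi(j)\ge M_1(1+|\psi'(j)|)\quad\text{implies}\quad v_j=-1 .
\end{equation}
Put $M_2:=M_1+(M_1C_1)^2/(2\kappa_1)$, and suppose that
\begin{equation}\label{trap}
\psi'(j)\ge0,\qquad \psi(j)\ge M_2(1+\psi'(j)).
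\end{equation}
Then $v^h=-1$ on all the later steps in $I$. Indeed, if this is true up to $t_{j+i}$, then $0\le\psi'(j+i)\le\psi'(j)+C_1i$ and
\[
\psi(j+i)\ge\psi(j)+\tfrac12\kappa_1i^2\ge M_1\big(1+\psi'(j)+C_1i\big),
\]
so that \eqref{crit} applies at $j+i$.

Fix an integer $L_0\ge6M_2$, and put $a_0:=1+2C_1L_0$ and $M:=1+M_2a_0(1+a_0)$. At $j=j_++1$ we have $\psi\psi'\ge M$. By symmetry we may suppose that $\psi(j)>0$ and $a:=\psi'(j)>0$. If $a\le a_0$, then $\psi(j)\ge M/a_0$, and \eqref{trap} holds at $j$. If $a>a_0$, then $a/2\le\psi'\le3a/2$ on $[j,j+L_0]$. Hence $\psi(j+L_0)\ge3M_2a$, and \eqref{trap} holds at $j+L_0$, unless $I$ has already ended. So $L=L_0+1$ has the required property. The argument before $j_-$ is the same, with time reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThShoot}]
For each singular arc, apply Lemma \ref{LemBSB} to a slightly larger interval $I$. By Step II in the proof of Theorem \ref{ThRing}, the interval $[t_{j_-},t_{j_+}]$ eventually contains any compact subset of the interior of the arc. On $[t_{j_-},t_{j_+}]$, \eqref{psi} and \eqref{sumD} give
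\begin{equation}\label{entry}
\sigma^h=O(h^2),\qquad (\sigma^h)'=O(h).
\end{equation}
Since $\hat\sigma\ne0$ on the rest of $I$, the times $t_{j_-}$ and $t_{j_+}$ converge to the ends of the arc. We take them as the corresponding components of $\theta^h$. By \eqref{model} and \eqref{sumD},
\begin{equation}\label{feedback}
\int_{t_{j_-}}^{t_{j_+}}|v^h-\Gamma(x^h,p^h)|\dd t\le Ch\sum_{j_-\le j<j_+}(D_j+h)\le Ch .
\end{equation}

In a fixed neighbourhood of a bang-bang junction we have $c/h\le|\psi'|\le C/h$, and $\psi$ changes sign. So it has exactly one zero $\tau_*$ there, and we take $h\tau_*$ as the junction time. By Lemma \ref{LemBang}, $v_j=-\sign\psi(j)$ in this neighbourhood when $|j-\tau_*|\ge C$. Away from the zeros of $\hat\sigma$ we have $v^h=\hat v$, as in Step I of the proof of Theorem \ref{ThRing}. Together with Lemma \ref{LemBSB}, this proves (i).

By (i) and \eqref{feedback}, the pair $(x^h,p^h)$ solves the differential equation that defines $\shoot(\chi^h)$, up to an error $O(h)$ in $L^1$ and jumps of total size $O(h^3)$. By Gronwall's lemma it lies within $O(h)$ of the exact solution. The endpoint and transversality conditions hold at the discrete level. The junction conditions hold up to $O(h)$, by \eqref{entry} and the choice of $\tau_*$. This proves (ii).

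Finally, $\chi^h\to\hat\chi$. If $\shoot'(\hat\chi)$ is one-to-one, then $|\chi^h-\hat\chi|\le C|\shoot(\chi^h)|\le Ch$. The other estimates follow from Gronwall's lemma, (i) and \eqref{feedback}.
\end{proof}

\section{Necessity of the order conditions}\label{SecNec}

In this section the weights $b_i$ are positive, $l=0$ and $m=1$. We denote by $V_j\in\cR^s$ the vector of control values at the stages of step $j$. It ranges over the space $\U:=\{(w(c_i))_i:w\in\Pol_k\}$. We also allow \emph{independent stage controls}, as in \cite{Hag}. This means that $\U=\cR^s$ and that the bound is imposed on each component.

\subsection{The test problems}
Let $T=1$. The state is $(t,\xi_1,\dots,\xi_{q+1},\varsigma)$. It starts from $0$, and its final value is free. The equations are
\begin{equation}\label{test}
\dot t=1,\qquad\dot\xi_1=v,\qquad\dot\xi_{i+1}=\xi_i,\qquad\dot\varsigma=\xi_q^2+\lambda\dot\Psi ,
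\end{equation}
and the cost is $\varsigma(1)-\lambda\Psi(1,\xi(1))+\xi_1(1)^2$. Here $\lambda\in\cR$, the polynomial $\Psi(t,\xi)$ vanishes for $\xi=0$, and $\dot\Psi$ is its derivative along the system, written as a polynomial in $(t,\xi,v)$.

For all $\lambda$ and $\Psi$, the cost equals $\int_0^1\xi_q^2\dd t+\xi_1(1)^2$. So $\hat v=0$ is the unique solution, with or without the bound. The change of coordinates $\varsigma\mapsto\varsigma-\lambda\Psi$ removes $\Psi$, and shows that the corresponding extremal is of order $q$, with $R=2\alpha$. For $q=1$ the cost is exactly $\gamma$, so the solution is also nondegenerate.

We say that the discrete minima \emph{ring} if there is $c>0$ such that, for small $h$, every global minimum of (PB$_h$) satisfies $h\sum_j|V_j|\ge c$.

\begin{theorem}\label{ThNec}
\leavevmode
\begin{itemize}
\item[(i)] In each of the following cases there is a test problem with $q=1$ such that (P$_h$) has no local minimum for small $h$, and the discrete minima ring:
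\begin{itemize}
\item[(a)] a collocation method with $k\le s-1$ and $r<2k+3$;
\item[(b)] any Runge--Kutta method with $k=0$ and $r<3$;
\item[(c)] any Runge--Kutta method with independent stage controls.
\end{itemize}
\item[(ii)] For a collocation method with $k\le s-1$ and $r<(2q+1)(k+1)$, there is a test problem of order $q$ whose discrete minima ring.
\end{itemize}
\end{theorem}

The discrete cost of a test problem is $J_h=B_h+\lambda\sum_j\delta_j$. Here $B_h\ge0$ is the discrete cost for $\lambda=0$, and the \emph{defect} $\delta_j$ is the Runge--Kutta quadrature of $\dot\Psi$ on step $j$ minus the increment of $\Psi$ on that step.

\begin{lemma}\label{LemDef}
Suppose that $\delta_j=h^aQ(V_j)$ for all discrete trajectories, where $2\le a\le2q+1$ and $Q$ is a nonzero homogeneous polynomial on $\U$ of degree $i\ge2$. Then the discrete minima ring for a suitable $\lambda$. If $i=2$, then for the same $\lambda$ and small $h$ problem (P$_h$) has no local minimum.
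\end{lemma}

\begin{proof}
In the variables $\tilde\xi=(\xi_1/h,\xi_2/h^2,\dots)$, the scheme is a linear recursion $\tilde\xi\mapsto G\tilde\xi+G_1V$ that does not depend on $h$. If $Z$ is the shift matrix of the chain \eqref{test}, then $G$ is a polynomial in $Z$ that begins with $\mathrm{Id}+Z$. The first component of $G_1\one$ is $1$. So $G$ is invertible and the recursion is controllable.

Call a \emph{loop} a finite sequence of controls that leads from $\tilde\xi=0$ back to $0$. Choose $V\in\U$ with $Q(V)\ne0$. There is a loop that ends with $V$, and there is one that begins with $V$. Add $\theta$ times the second to the first, placed so that they overlap only in the step that carries $V$. The result is a loop, and the sum of $Q$ over it has the form
\[
Q'+(1+\theta)^iQ(V)+\theta^iQ'' .
\]
The coefficient of $\theta$ is $iQ(V)\ne0$. So there is a loop over which the sum of $Q$ is not zero. After multiplication by a small constant, it satisfies the bound.

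Repeat this loop as many times as fit in $[0,1]$, and then use the control $0$. For this control $B_h\le Ch^{2q}$, while $h^{1-a}\sum_j\delta_j$ has a nonzero limit. Since $a-1\le2q$, we can choose $\lambda$ so that $J_h\le-h^{a-1}$ for small $h$. On the other hand, every control that satisfies the bound has $J_h\ge-Ch^a\sum_j|V_j|$. Hence the discrete minima ring.

If $i=2$, then $J_h$ is a quadratic form in the controls that takes a negative value. Such a form has no local minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThNec}]
Write $y:=\xi_1$ and $\la U,V\ra:=\sum_ib_iU_iV_i$, and let products of vectors be componentwise. The stage values of $y$ are $y_j\one+hAV_j$, and $y_{j+1}=y_j+h\la\one,V_j\ra$. For $\Psi=y^2$ we find $\delta_j=h^2Q_0(V_j,V_j)$, where
\begin{equation}\label{Q0}
Q_0(U,V):=\la U,AV\ra+\la AU,V\ra-\la\one,U\ra\la\one,V\ra .
\end{equation}
For $\Psi=ty^2$ we find
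\[
\delta_j=h^2t_jQ_0(V_j,V_j)+2h^2y_jQ_0(\one,V_j)+h^3Q_1(V_j,V_j),
\]
where
\begin{equation}\label{Q1}
Q_1(U,V):=\la AU+\mathbf cU,AV\ra+\la\mathbf c\,AU,V\ra-\la\one,U\ra\la\one,V\ra .
\end{equation}
Both bilinear forms are symmetric, and $\one\in\U$. By Lemma \ref{LemDef}, the conclusion of (i) holds unless $Q_0$ and $Q_1$ both vanish on $\U$. We suppose that they do, and examine the three cases.

\emph{Case (a).} Recall that a collocation method has order $r\ge s$, and that its quadrature rule is exact on $\Pol_{r-1}$ but not on $\Pol_r$ \cite[Section II.1.2]{HLW}. Since $k\le s-1$, the stage values of $y$ are the exact values of the primitive of the control. For $v\in\Pol_k$ put $\tilde y(\tau):=\int_0^\tau v$. Then $Q_0(V,V)$ and $Q_1(V,V)$ are the quadrature errors for $(\tilde y^2)'$ and $(\tau\tilde y^2)'$. By polarization these polynomials span $\tau,\dots,\tau^{2k+2}$. Hence $r\ge2k+3$, contrary to the hypothesis.

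\emph{Case (b).} Here $V_j=v_j\one$. The vanishing of $Q_0$ and $Q_1$ means that $\la\one,\mathbf c\ra=1/2$ and $\la\mathbf c,\mathbf c\ra=1/3$. For $\Psi=\xi_1\xi_2$ we have $\dot\Psi=\xi_1^2+\xi_2v$, and these two identities give
\[
\delta_j=h^3v_j^2\big(\la\one,A\mathbf c\ra-\tfrac16\big).
\]
The coefficient is not zero, because its vanishing is the only remaining condition for order $3$. So Lemma \ref{LemDef} applies.

\emph{Case (c).} For $U\in\cR^s$ put $U^*:=AU+\mathbf cU$. The relation $Q_0(U,\one)=0$ says that $\la\one,U^*\ra=\la\one,U\ra$. Subtracting $Q_1(U,V)=0$ from $Q_0(U^*,V)=0$, we then get $\la AU^*-\mathbf c\,AU,V\ra=0$ for all $V$. Hence $AU^*=\mathbf c\,AU$. Start from $U=\one$ and iterate $U\mapsto U^*$. By induction the successive vectors are $U=i\,\mathbf c^{i-1}$, and they satisfy $AU=\mathbf c^i$ and $\la\one,U\ra=1$. So the quadrature rule is exact for all polynomials. This is false for $\prod_i(\tau-c_i)^2$.

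We now prove (ii). Let $i$ be the least integer with $i(k+1)>r$. Then $2\le i\le2q+1$. Take $\Psi=y^i$. The defect is the quadrature error for the derivative of $(y_j+h\tilde y)^i$. The terms of degree less than $i$ in $\tilde y$ are integrated exactly. Hence $\delta_j=h^iQ(V_j)$, where $Q$ is the quadrature error for $(\tilde y^i)'$. If $Q$ vanished, the rule would be exact for $(y^i)'$ for every $y\in\Pol_{k+1}$. These polynomials span $\Pol_{i(k+1)-1}$, which contains $\Pol_r$, and this is impossible. So Lemma \ref{LemDef} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Sufficiency is contained in Theorems \ref{ThSing} and \ref{ThRing}. Necessity in (i) is Theorem \ref{ThNec}(i)(a).

For necessity in (ii), it remains to check that the ringing minima of Theorem \ref{ThNec}(ii), which are stationary points, tend to the extremal $\hat v=0$. They satisfy $J_h\le0$, and hence $B_h\le Ch$. Since $r\ge k+1$, we have $\Phi_h(x,v)=x+hF(x,\int_0^1v)+O(h^2)$, and this expansion can be differentiated in $x$. So along any subsequence on which the controls converge weakly, the states and costates converge uniformly to those of the limit control. As $B_h\to0$, the limit has $\xi_q\equiv0$, and therefore it is $\hat v=0$.
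\end{proof}

\begin{remark}
Lobatto methods, such as the trapezoidal and Hermite--Simpson rules, are often used with controls of degree $s-1$ that are continuous at the mesh points. This does not restore convergence. Take $q=1$, $\Psi=y^2$ and $\lambda=1$, so that the cost is $\int_0^1(y^2+2yv)\dd t$.

Let $v^\circ$ be, on each step, plus or minus the Legendre polynomial $L$ of degree $s-1$, with the signs chosen for continuity. Its primitive vanishes at all the nodes. Let $v$ vanish except on the last step, where its primitive is $\tau^i$ with $i=\max(s-1,2)$. Then $J_h(v+\theta v^\circ)$ is affine in $\theta$, with slope $\pm2h\la\mathbf c^i,L(\mathbf c)\ra$. For $s=2$ this is clearly not zero. For $s\ge3$ it is a nonzero multiple of $\la L(\mathbf c),L(\mathbf c)\ra$, because the rule is exact on $\Pol_{2s-3}$. So the quadratic form $J_h$ takes negative values, and it has no local minimum.
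\end{remark}

\subsection{Ringing in general problems}
When $Q_0\ne0$, ringing is not confined to the test problems. A sign condition along the extremal suffices.

\begin{proposition}
Consider (PB) with a fixed initial state and a free final state. Let local minima of (PB$_h$), with $\alpha=1$, tend to an extremal. Suppose that, for some $V\in\U$,
\[
Q_0(V,V)\;\hat p(t)\,(Df_1\,f_1)(\hat x(t))<0
\]
on a compact interval $I$. Then, for small $h$, the control lies on the boundary of $K$ on at least one of any two consecutive steps in $I$.
\end{proposition}

\begin{proof}
Otherwise we may replace $(V_j,V_{j+1})$ by $(V_j+\theta V/h,\,V_{j+1}-\theta V/h)$ for all $\theta$ near $0$. By \eqref{scaled}, $x_{j+2}$ is a smooth function of $(x_j,h,hV_j,hV_{j+1},\theta)$. For $h=0$ it equals
\[
x_j+\theta^2Q_0(V,V)\,(Df_1\,f_1)(x_j)+O(\theta^3).
\]
As a function of $x_{j+2}$, the cost has gradient $p_{j+2}$ and a bounded second derivative. So its second derivative in $\theta$ at $0$ is $2Q_0(V,V)\,p_{j+2}(Df_1\,f_1)(x_j)+O(h)$. This is negative, which contradicts minimality.
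\end{proof}

One has $Q_0(\one,\one)=-1$ for the explicit Euler method and $Q_0(\one,\one)=1$ for the implicit one. So one of the two rings on any part of an interior singular arc where $\hat p\,Df_1\,f_1\ne0$. This quantity vanishes for the constant fields considered in \cite{Fel}.

\section{Conclusion}

Whether a collocation method can be relied on to compute singular controls is decided by its order $r$ and the degree $k$ of the affine controls. The second order condition that guarantees the convergence of shooting also guarantees that of the direct method exactly when $r\ge2k+3$. Ringing on singular arcs of order $q$ is excluded exactly when $r\ge(2q+1)(k+1)$. For $q=1$, the direct method then identifies the arcs of a regular extremal and initializes the shooting algorithm. The customary choice of one control value per stage meets neither requirement.

Some questions are left open. Our results with active bounds concern a single control, and state constraints are not treated. For Runge--Kutta methods other than collocation, we have proved necessity only for piecewise constant controls with $q=1$, and for independent stage controls. We have also kept the mesh uniform. A rate better than $h$ for bang-singular controls would require adapting the mesh to the junctions.

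\end{document}
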